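\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spo}{\mathfrak{spo}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\ib}{\overline{\imath}}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Positivity of $q$-analogs for Lie superalgebras]{On the positivity of
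the $q$-analogs of weight multiplicities for $\gl(n,m)$ and $\spo(2n,M)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the positivity theorems of Lecouvey and Lenart
for the $q$-analogs of weight multiplicities of Lie superalgebras. It covers
the typical and the covariant tensor modules for $\gl(n,m)$, together with the
expansion in Kostka-Foulkes polynomials, and the stabilized $q$-analogs for
$\spo(2n,M)$. The positivity of Lusztig's $q$-analog is not assumed. Everything
follows from a sum of squares identity, of a kind found by
Fishel-Grojnowski-Teleman and Slofstra, which we derive from a single
commutator of derivations. We also recover the charge formula on hook-tableaux
without using crystals.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig's $q$-analog of weight multiplicities \cite{Lus} was extended by
Lecouvey and Lenart \cite{LL} to the Lie superalgebras $\gl(n,m)$ and
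$\spo(2n,M)$. Their main result is a positivity theorem. For a typical or
covariant $\gl(n,m)$-module of highest weight $\lambda$, the polynomial
$K_{\lambda,\mu}(q)$ is a power of $q$ times a sum of products of
Kostka-Foulkes polynomials, and its coefficients are nonnegative for dominant
$\mu$. For $\spo(2n,M)$, nonnegativity holds for a stabilized polynomial
$K^{\stab}_{\lambda,\mu}(q)$.

The proof in \cite{LL} has two layers. The first is a reduction to Lie
algebras. It is carried out three times, by straightening alternating sums and
recognizing branching coefficients in the outcome, and in the orthosymplectic
case it needs two stabilization lemmas. The second layer is the positivity of
Lusztig's $q$-analog, which is quoted. This is the deep part, and no proof can
bypass it (see Remark \ref{necessary}). It was first obtained from the
identification with affine Kazhdan-Lusztig polynomials \cite{Kato,Lus}, hence
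from intersection cohomology. Later proofs use the vanishing of sheaf
cohomology on the cotangent bundle of the flag variety \cite{Bry,Bro}, or the
algebraic study of the Brylinski-Kostant filtration in \cite{JLZ}.

In this paper we simplify both layers. For the first, we attach a $q$-analog to
every module, irreducible or not, over a Levi subalgebra of the even part. Each
of the theorems of \cite{LL} just mentioned then takes a few lines (Theorems
\ref{thm-gl} and \ref{thm-spo}). No straightening law, formula for branching
coefficients, or stabilization lemma enters these proofs.

For the second layer, we give a complete proof by linear algebra (Theorem
\ref{thm-pos}). The closest earlier work is that of Slofstra
\cite[Section 4]{Slo}, which builds on Fishel, Grojnowski and Teleman
\cite[Section 3]{FGT}. The complex we use, the weighted metric, the shape of
the identity in Proposition \ref{squares}, and its use to kill cohomology all
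come from these papers. Our contribution is a short derivation of the identity.
In \cite{Slo} it requires a semi-infinite bicomplex, the evaluation of a
cocycle, Nakano's identity from K\"ahler geometry, and a curvature computation.
In \cite{FGT} its counterpart for current algebras is obtained either from
Nakano's identity or by a long comparison of second order operators. We write
down an explicit homotopy instead, and never compute the adjoint of the
differential. What remains to be checked is an equality of two derivations
(Lemma \ref{commutator}), and this is the Jacobi identity.

Thus the positivity proofs use only textbook Lie theory (Weyl's character
formula, the unitary trick, $\mathfrak{sl}_2$-modules, and the definition of
the Chevalley-Eilenberg complex) and, for $\gl(n,m)$, the ordinary character
formulas whose deformation defines $K_{\lambda,\mu}(q)$. For completeness, we
also deduce the charge formula of \cite{LL} (Corollary \ref{charge}). Here the
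theorem of Lascoux and Sch\"utzenberger is still needed, but the crystal bases
of quantum superalgebras are not. No result of \cite{LL} is used.

\section{Background}

We keep the notation of \cite{LL} as far as possible, and refer to \cite{Kac}
for Lie superalgebras.

\subsection{The root systems and a Levi subalgebra}\label{roots}

Let $\fg=\fg_0\oplus\fg_1$ be $\gl(n,m)$, or $\spo(2n,M)$ with
$M\in\{2m,2m+1\}$. Thus $\fg_0$ is $\gl(n)\oplus\gl(m)$ or
$\mathfrak{sp}(2n)\oplus\mathfrak{so}(M)$. Weights are written
$\beta=(\beta^{(0)};\beta^{(1)})$ in the standard basis
$\delta_{\overline n},\ldots,\delta_{\overline 1};\delta_1,\ldots,\delta_m$,
and $|\beta^{(0)}|$ is the sum of the first $n$ coordinates. This basis is
orthogonal for a form with $\langle\delta_{\ib},\delta_{\ib}\rangle=1$ and
$\langle\delta_r,\delta_r\rangle=-1$. Let $\Delta_0^+$, $W$, $P(n,m)$ and
$P^+(n,m)$ be the usual positive roots, the Weyl group, the integral weights
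and the dominant integral weights of $\fg_0$, and let $\varepsilon$ be the sign
character of $W$. The table lists the distinguished set $\Delta_1^+$ of
positive odd roots, a linear form $\deg$ on weights, and the degree zero part
$\fl$ of the resulting grading of $\fg$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|l|l|l|l|}
\hline
\fg & \Delta_1^+ & \deg\beta & \fl\\ \hline
\gl(n,m) & \delta_{\ib}-\delta_r & |\beta^{(0)}| & \gl(n)\oplus\gl(m)\\ \hline
\spo(2n,2m+1),\ m\ge 0 & \delta_{\ib}\pm\delta_r,\ \delta_{\ib} &
 |\beta^{(0)}| & \gl(n)\oplus\mathfrak{so}(2m+1)\\ \hline
\spo(2n,2) & \delta_1\pm\delta_{\ib} & \beta^{(1)}_1 &
 \mathfrak{sp}(2n)\oplus\mathfrak{so}(2)\\ \hline
\spo(2n,2m),\ m\ge 2 & \delta_{\ib}\pm\delta_r & |\beta^{(0)}| &
 \gl(n)\oplus\mathfrak{so}(2m)\\ \hline
\end{array}
\]
The Weyl group of $\fl$ is the group called $W_{\stab}$ in \cite{LL}. Let
$\Delta_\fl^+\subseteq\Delta_0^+$ be the positive roots of $\fl$, and
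$\rho_\fl$ their half sum. Let $\rho$ be the half sum of $\Delta_0^+$ minus
that of $\Delta_1^+$, and put $w\circ\lambda:=w(\lambda+\rho)-\rho$.

Write $\fu_0$ and $\fu_1$ for the parts of negative degree in $\fg_0$ and
$\fg_1$. They are $\fl$-modules, of degrees $-2$ and $-1$. Their weights are
the negatives of the roots in $\Delta_0^+\setminus\Delta_\fl^+$ and in
$\Delta_1^+$, each occurring once. Hence $W_{\stab}$ permutes both sets of
roots and fixes $\rho-\rho_\fl$. Weyl's formula for the irreducible
$\fl$-module $V^\fl(\lambda)$ therefore reads
\begin{equation}\label{weyl}
\sum_{w\in W_{\stab}}\varepsilon(w)\,e^{w\circ\lambda}
=\Char V^\fl(\lambda)\prod_{\alpha\in\Delta_\fl^+}(1-e^{-\alpha})\,.
\end{equation}
Throughout, fractions are expanded as series in the $e^{-\alpha}$ with $\alpha$
positive.

\subsection{Character formulas for $\gl(n,m)$}

For $\lambda\in P^+(n,m)$, let $V(\lambda)$ be the irreducible $\fg$-module of
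highest weight $\lambda$. One calls $\lambda$ \emph{typical} if
$\langle\lambda+\rho,\alpha\rangle\neq0$ for every isotropic
$\alpha\in\Delta_1^+$.

Now let $\fg=\gl(n,m)$. A Young diagram $Y$ with no box in position
$(n+1,m+1)$ determines a \emph{covariant} weight $\lambda$: the first $n$ rows
have lengths $\lambda^{(0)}$, and the columns below them have lengths
$\lambda^{(1)}$. Put $\Delta^+_{1,\lambda}:=\Delta_1^+$ in the typical case,
and $\Delta^+_{1,\lambda}:=\{\delta_{\ib}-\delta_r\in\Delta_1^+\mid
r\le\lambda^{(0)}_{\ib}\}$ in the covariant case. Set
\[
N_\lambda(t):=\sum_{w\in W}\varepsilon(w)\,e^{w\circ\lambda}
\prod_{\alpha\in\Delta^+_{1,\lambda}}(1+t\,e^{-w(\alpha)})\,.
\]
In both cases $V(\lambda)$ is finite dimensional, and
\begin{equation}\label{superchar}
N_\lambda(1)=\Char V(\lambda)\prod_{\alpha\in\Delta_0^+}(1-e^{-\alpha})\,.
\end{equation}
This is Kac's formula \cite{Kac} in the typical case. In the covariant case it
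is the Sergeev-Pragacz formula for the characters found in \cite{BR,Ser}; see
\cite[I.3, Example 24]{Mac}.

\section{Lusztig $q$-analogs and a sum of squares}\label{sec-lusztig}

In this section $\fl=\fn^-\oplus\fh\oplus\fn$ is any direct sum of general
linear, symplectic and orthogonal Lie algebras, and $\fb^-:=\fn^-\oplus\fh$.
The indices $\alpha,\beta,\gamma$ run over $\Delta_\fl^+$. Modules are finite
dimensional and are sums of weight spaces with integral weights.

\subsection{The $q$-analog attached to a module}

\begin{definition}\label{defKV}
For an $\fl$-module $V$, define polynomials $K_{V,\mu}(q)$ by
\[
\sum_\mu K_{V,\mu}(q)\,e^\mu
:=\Char V\prod_\alpha\frac{1-e^{-\alpha}}{1-qe^{-\alpha}}\,.
\]
\end{definition}

These polynomials are additive in $V$. For irreducible $V$, Weyl's formula
shows that they are Lusztig's $q$-analogs; this way of writing them is due to
Gupta \cite{Gup} (see also \cite[Section 1]{Pan}). The rest of the section
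proves the following form of the results of \cite{Lus,Kato,Bry,Bro}.

\begin{theorem}\label{thm-pos}
If $\mu$ is dominant for $\fl$, then
\[
K_{V,\mu}(q)=\sum_{k\ge0}q^k\,
\dim\bigl(S^k(\fn^*)\otimes V\bigr)^{\fn}_\mu\,.
\]
In particular, $K_{V,\mu}(q)\in\mathbb{Z}_{\ge0}[q]$.
\end{theorem}

\subsection{A commutator of derivations}

Realize $\fl$ in the standard way by matrices, so that $\fh$ is diagonal, the
root spaces are spanned by real matrices, and transposition exchanges $\fn$ and
$\fn^-$. Put $(a,b):=\mathrm{tr}(ab)$. Choose real root vectors $e_\alpha$ such
that $f_\alpha:=e_\alpha^t$ satisfies $(e_\alpha,f_\alpha)=1$. Then
$h_\alpha:=[e_\alpha,f_\alpha]$ is a positive multiple of the coroot of
$\alpha$. For $a\in\fl$, let $a_-$ be its projection to $\fb^-$ along $\fn$.
For $z\in\fb^-$, put $c_{\beta\alpha}(z):=(e_\beta,[z,f_\alpha])$, so that
$[z,f_\alpha]=\sum_\beta c_{\beta\alpha}(z)f_\beta$.

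Identify $\fn^*$ with $\fn^-$ by the trace form, and let
\[
C:=\bigoplus_{p,k\ge0}C^{p,k}\,,\qquad
C^{p,k}:=\Lambda^p(\fn^-)\otimes S^k(\fn^-)\otimes V\,.
\]
For $y\in\fn^-$, write $\psi(y)$ and $x(y)$ for the corresponding generators of
the exterior and the symmetric algebra. Abbreviate
$\psi_\alpha:=\psi(f_\alpha)$ and $x_\alpha:=x(f_\alpha)$; these symbols also
stand for left multiplication. Let $\iota_\alpha:=\partial/\partial\psi_\alpha$
and $\partial_\alpha:=\partial/\partial x_\alpha$. We view $C$ inside the
supercommutative algebra $\Lambda(\fn^-)\otimes S(\fn^-)\otimes S(V)$. A
derivation of this algebra, even or odd, is determined by its values on the
$\psi(y)$, the $x(y)$, and the $v\in V$.

The space $C$ is the Chevalley-Eilenberg complex of $\fn$ with coefficients in
$S(\fn^*)\otimes V$. Its differential is the odd derivation $d$ given by
\begin{equation}\label{defd}
\begin{gathered}
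dv=\sum_\alpha\psi_\alpha\,e_\alpha v\,,\qquad
dx(y)=\sum_{\alpha,\gamma}(y,[e_\alpha,e_\gamma])\,\psi_\gamma x_\alpha\,,\\
d\psi(y)=\frac12\sum_{\alpha,\gamma}(y,[e_\alpha,e_\gamma])\,
\psi_\gamma\psi_\alpha\,.
\end{gathered}
\end{equation}
Transposition gives $(f_\beta,[e_\alpha,e_\gamma])=c_{\beta\alpha}(f_\gamma)$,
so evaluation on the generators yields Cartan's formula
\begin{equation}\label{cartan}
d\iota_\gamma+\iota_\gamma d=e_\gamma+\sum_{\alpha,\beta}
c_{\beta\alpha}(f_\gamma)\,(x_\alpha\partial_\beta+\psi_\alpha\iota_\beta)\,.
\end{equation}
Here and below, an element of $\fl$ written as an operator acts on the factor
$V$. For $z\in\fb^-$, consider the derivations
\[
L_z:=z+\sum_{\alpha,\beta}c_{\beta\alpha}(z)\,
(x_\beta\partial_\alpha+\psi_\beta\iota_\alpha)\,,\qquad
I_z:=\sum_{\alpha,\beta}c_{\beta\alpha}(z)\,\psi_\beta\partial_\alpha\,.
\]
Thus $L_z$ is the natural action of $z$ on the tensor product $C$, while $I_z$
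sends $x(y)$ to $\psi([z,y])$ and kills the other generators.

\begin{lemma}\label{commutator}
Let $f\in\fn^-$ and $z_\alpha:=[e_\alpha,f]_-$. Then
\[
[d,L_f]=\sum_\alpha\bigl(L_{z_\alpha}\psi_\alpha-I_{z_\alpha}x_\alpha\bigr)\,.
\]
\end{lemma}

\begin{proof}
Since $[L_z,\psi_\alpha]=\psi([z,f_\alpha])=[I_z,x_\alpha]$, the right-hand
side equals $D:=\sum_\alpha(\psi_\alpha L_{z_\alpha}-x_\alpha I_{z_\alpha})$.
Both $D$ and $[d,L_f]$ are odd derivations, so we compare them on generators.
The invariance $(e_\beta,[f,f_\alpha])=([e_\beta,f],f_\alpha)$ gives
\[
\sum_\alpha[f,f_\alpha]\otimes e_\alpha
=\sum_\alpha f_\alpha\otimes\bigl([e_\alpha,f]-z_\alpha\bigr)\,.
\]
In other words, applying $L_f$ to the variable $\psi_\alpha$ or $x_\alpha$ in
one of the sums (\ref{defd}) amounts to replacing $e_\alpha$ by
$[e_\alpha,f]-z_\alpha$. Hence
\[
[d,L_f]\,v=\sum_\alpha\psi_\alpha
\bigl(e_\alpha f-fe_\alpha-[e_\alpha,f]+z_\alpha\bigr)v=Dv\,.
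\]
By invariance and the Jacobi identity,
$([f,y],[e_\alpha,e_\gamma])
=(y,[[e_\alpha,f],e_\gamma]+[e_\alpha,[e_\gamma,f]])$. So again only the terms
containing a $z$ survive:
\begin{align*}
[d,L_f]\,x(y)&=\sum_{\alpha,\gamma}
\bigl(y,[e_\alpha,z_\gamma]+[z_\alpha,e_\gamma]\bigr)\,\psi_\gamma x_\alpha\\
&=\sum_\gamma\psi_\gamma\,x([z_\gamma,y])
-\sum_\alpha\psi([z_\alpha,y])\,x_\alpha=Dx(y)\,.
\end{align*}
The same computation applies with $\psi$ in place of $x$ and a factor
$\frac12$. The last two terms are then equal by anticommutativity, and we get
$[d,L_f]\,\psi(y)=\sum_\alpha\psi_\alpha\,\psi([z_\alpha,y])=D\psi(y)$.
\end{proof}

\subsection{The sum of squares}

By the unitary trick, $V$ has a Hermitian inner product with
$f_\alpha^*=e_\alpha$. Declare the monomials
$\prod_{\beta\in J}\psi_\beta\prod_\alpha x_\alpha^{k_\alpha}$ to be
orthogonal, of squared norm
$\prod_\alpha k_\alpha!\big/\prod_{\beta\in J}\Ht\beta$, where $\Ht$ is the
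height. This gives an inner product on $C$ for which
\[
x_\alpha^*=\partial_\alpha\,,\qquad \psi_\alpha^*=\iota_\alpha/\Ht\alpha\,.
\]
Let $B$ be the basis of $\fb^-$ formed by the $f_\gamma$ and a real orthonormal
basis of $\fh$. Our homotopy is
\[
\sigma:=\sum_\beta L_{f_\beta}\psi_\beta^*\,.
\]
It maps $C^{p,k}$ to $C^{p-1,k}$ and, like $d$, preserves weights.

\begin{proposition}\label{squares}
On the subspace of $C$ of weight $\mu$, we have
\[
d\sigma+\sigma d=\sum_{z\in B}I_zI_z^*
+\sum_\beta\mu(h_\beta)\,\psi_\beta\psi_\beta^*
+\sum_\gamma\frac{1}{\Ht\gamma}\,L_{f_\gamma}L_{f_\gamma}^*\,.
\]
\end{proposition}

\begin{proof}
Put $z_{\alpha\beta}:=[e_\alpha,f_\beta]_-$. By Lemma \ref{commutator},
\[
d\sigma+\sigma d=-\sum_{\alpha,\beta}I_{z_{\alpha\beta}}x_\alpha\psi_\beta^*
+\sum_{\alpha,\beta}L_{z_{\alpha\beta}}\psi_\alpha\psi_\beta^*
+\sum_\gamma\frac1{\Ht\gamma}\,L_{f_\gamma}(d\iota_\gamma+\iota_\gamma d)\,.
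\]
The coefficient of $z\in B$ in $z_{\alpha\beta}$ is the real number
$(z^t,[e_\alpha,f_\beta])=(z,[e_\beta,f_\alpha])=-c_{\beta\alpha}(z)$. Hence
the first sum, with its sign, is $\sum_zI_zI_z^*$. In the second sum, the terms
with $\alpha=\beta$ give $\sum_\beta\mu(h_\beta)\psi_\beta\psi_\beta^*$. For
$\alpha\ne\beta$ we have
$z_{\alpha\beta}=-\sum_\gamma c_{\beta\alpha}(f_\gamma)f_\gamma$, and we move
these terms to the third sum. By (\ref{cartan}), the factor to the right of
$L_{f_\gamma}/\Ht\gamma$ then becomes
\[
e_\gamma+\sum_{\alpha,\beta}c_{\beta\alpha}(f_\gamma)
\bigl(x_\alpha\partial_\beta+(\Ht\beta-\Ht\gamma)\,\psi_\alpha\psi_\beta^*\bigr)\,.
\]
Only $\beta=\alpha+\gamma$ contributes, and then
$(\Ht\beta-\Ht\gamma)\psi_\alpha=(\Ht\alpha)\psi_\alpha=\iota_\alpha^*$. So this
factor is $L_{f_\gamma}^*$.
\end{proof}

\begin{example}
For $\fl=\mathfrak{sp}(2)=\mathfrak{sl}_2$, we have $d=\psi e$ and
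$\sigma=f\iota$. On a vector $\psi x^kv$ of weight $\mu$, the proposition says
that $efv=2(k+1)v+\mu(h)v+fev$. This is the relation $[e,f]=h$ applied to $v$,
which has weight $\mu+(k+1)\alpha$.
\end{example}

\begin{proof}[Proof of Theorem {\rm\ref{thm-pos}}]
By Definition \ref{defKV}, the coefficient of $q^k$ in $K_{V,\mu}(q)$ is the
Euler characteristic of the finite dimensional complex $C^{\bullet,k}_\mu$. Its
cohomology in degree $0$ is $(S^k(\fn^*)\otimes V)^\fn_\mu$, so we must show
that it is exact in each degree $p>0$. It suffices to show that
$d\sigma+\sigma d$ is injective on $C^{p,k}_\mu$. Indeed, this operator then
maps the cocycles injectively into the coboundaries.

Let $u\in C^{p,k}_\mu$ be in the kernel. As $\mu(h_\beta)\ge0$, every term in
Proposition \ref{squares} is positive semidefinite. Therefore
\begin{equation}\label{system}
0=I_z^*u=\sum_\beta\Bigl(\sum_\alpha c_{\beta\alpha}(z)\,x_\alpha\Bigr)
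\psi_\beta^*u\qquad\text{for all }z\in B\,.
\end{equation}
This is a linear system in the unknowns $\psi_\beta^*u$. Its coefficients are
the matrix entries of the map $\fb^-\to\fn^-$,
$z\mapsto[z,\sum_\alpha x_\alpha f_\alpha]$.

This map is onto when $\sum_\alpha x_\alpha f_\alpha$ is specialized to
$f:=\sum_{\alpha\text{ simple}}f_\alpha$. To see this, choose
$h=\sum_{\alpha\text{ simple}}a_\alpha h_\alpha$ on which all simple roots take
the value $2$. Then $\sum a_\alpha e_\alpha$, $h$, $f$ form an
$\mathfrak{sl}_2$-triple, so $\mathrm{ad}\,f$ maps the $j$-eigenspace of
$\mathrm{ad}\,h$ onto the $(j-2)$-eigenspace for every $j\le0$. This says that
$[\fb^-,f]=\fn^-$.

Consequently, some minor of size $|\Delta_\fl^+|$ of the system (\ref{system})
is a nonzero polynomial in the $x_\alpha$. By Cramer's rule it annihilates each
$\psi_\beta^*u$. Since $C$ is a free module over the polynomial ring, we get
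$\iota_\beta u=0$ for all $\beta$. Thus
$pu=\sum_\beta\psi_\beta\iota_\beta u=0$, and $u=0$.
\end{proof}

\section{The $q$-analogs of weight multiplicities for $\gl(n,m)$}

Let $\fg=\gl(n,m)$, so that $\fl=\fg_0$.

\subsection{Typical and covariant tensor modules}

The two definitions in \cite[Section 4]{LL} can be stated together.

\begin{definition}\label{def-gl}
For $\lambda\in P^+(n,m)$ typical or covariant, set
\[
\sum_{\mu\in P(n,m)}K_{\lambda,\mu}(q)\,e^\mu
:=\frac{N_\lambda(q)}{\prod_{\alpha\in\Delta_0^+}(1-qe^{-\alpha})}\,.
\]
\end{definition}

Let $m_{\lambda,\gamma}$ be the multiplicity of $V^{\fg_0}(\gamma)$ in
$V(\lambda)$. Write $K_{\gamma^{(0)},\mu^{(0)}}(q)$ and
$K_{\gamma^{(1)},\mu^{(1)}}(q)$ for Lusztig's $q$-analogs for $\gl(n)$ and
$\gl(m)$.

\begin{theorem}\label{thm-gl}
For $\lambda$ typical or covariant, and any $\mu\in P(n,m)$, we have
\begin{align*}
K_{\lambda,\mu}(q)&=q^{|\lambda^{(0)}|-|\mu^{(0)}|}\,K_{V(\lambda),\mu}(q)\\
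&=q^{|\lambda^{(0)}|-|\mu^{(0)}|}\sum_{\gamma\in P^+(n,m)}m_{\lambda,\gamma}\,
K_{\gamma^{(0)},\mu^{(0)}}(q)\,K_{\gamma^{(1)},\mu^{(1)}}(q)\,.
\end{align*}
If $\mu$ is dominant, then $K_{\lambda,\mu}(q)\in\mathbb{Z}_{\ge0}[q]$.
\end{theorem}

\begin{proof}
The form $\deg$ is $W$-invariant, and it equals $0$ on $\Delta_0^+$ and $1$ on
$\Delta_1^+$. So, in the expansion of
$N_\lambda(t)/\prod_{\alpha\in\Delta_0^+}(1-qe^{-\alpha})$, every term of
weight $\mu$ contains $t$ to the same power $|\lambda^{(0)}|-|\mu^{(0)}|$. The
coefficient of $e^\mu$ is $K_{\lambda,\mu}(q)$ at $t=q$, and it is
$K_{V(\lambda),\mu}(q)$ at $t=1$, by (\ref{superchar}). This proves the first
equality. The second follows by additivity, since for $V^{\fg_0}(\gamma)$ the
series in Definition \ref{defKV} is the product of the corresponding series for
$\gl(n)$ and $\gl(m)$. Positivity is Theorem \ref{thm-pos}.
\end{proof}

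\begin{remark}\label{necessary}
Take $m=1$, $|\mu^{(0)}|=|\lambda^{(0)}|$, and $\mu^{(1)}=\lambda^{(1)}$ so
large that $\lambda$ is typical. No odd root contributes, and
$K_{\lambda,\mu}(q)=K_{\lambda^{(0)},\mu^{(0)}}(q)$. Hence any proof of Theorem
\ref{thm-gl} must either quote or reprove the positivity of all Kostka-Foulkes
polynomials. A reader who prefers to quote Lusztig's theorem, as is done in
\cite{LL}, needs only Definition \ref{defKV} from Section \ref{sec-lusztig}.
\end{remark}

\subsection{The charge of a hook-tableau}

Let $\lambda$ be covariant, with diagram $Y$. A \emph{semistandard
hook-tableau} $T$ of shape $\lambda$ consists of a semistandard tableau
$T^{(0)}$ of some shape $\nu\subseteq Y$ on
$\overline n<\cdots<\overline1$, and a filling of $Y/\nu$ by $1<\cdots<m$ whose
transpose is semistandard. Let $T^{(1)}$ be the rectification of this transpose
by jeu de taquin. Following \cite{LL}, put $\ch T:=\ch T^{(0)}+\ch T^{(1)}$
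when $T$ has dominant weight, where $\ch$ on the right is the usual charge. We
use three classical facts.
\begin{enumerate}
\item $\Char V(\lambda)$ is the weight generating function of the semistandard
hook-tableaux of shape $\lambda$ \cite{BR}.
\item The number of semistandard tableaux of a given skew shape which rectify
to a given tableau $U$ depends on $U$ only through its shape
\cite[Section 5.1]{Ful}.
\item For partitions $\nu$ and $\kappa$, the $q$-analog $K_{\nu,\kappa}(q)$ of
type $A$ is the sum of $q^{\ch U}$ over the semistandard tableaux $U$ of shape
$\nu$ and weight $\kappa$ \cite{LS}.
\end{enumerate}

\begin{corollary}\label{charge}
For $\lambda$ covariant and $\mu\in P^+(n,m)$, we have
\[
K_{\lambda,\mu}(q)=q^{|\lambda^{(0)}|-|\mu^{(0)}|}\sum_Tq^{\ch T}\,,
\]
where $T$ runs over the semistandard hook-tableaux with shape $\lambda$ and
weight $\mu$.
\end{corollary}

\begin{proof}
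By (2), the number of $T$ with a prescribed pair $(T^{(0)},T^{(1)})$ depends
only on the pair $\gamma$ of their shapes. Call it $a_\gamma$. By (1), we have
$\Char V(\lambda)=\sum_\gamma a_\gamma\Char V^{\fg_0}(\gamma)$, so
$a_\gamma=m_{\lambda,\gamma}$. If $\mu$ has no negative entry, insert (3) in
Theorem \ref{thm-gl}. Otherwise both sides vanish, because $K_{\lambda,\mu}(q)$
has nonnegative coefficients with sum $\dim V(\lambda)_\mu=0$.
\end{proof}

\section{The $q$-analogs of weight multiplicities for $\spo(2n,M)$}

Let $\fg=\spo(2n,M)$, and recall the $\fl$-modules $\fu_0$ and $\fu_1$ from
Section \ref{roots}.

\subsection{Positivity of the stabilized polynomials}

We state the definitions of \cite[Section 5]{LL} as generating series.

\begin{definition}\label{def-spo}
For $\lambda\in P^+(n,m)$, set
\[
\sum_{\mu\in P(n,m)}K_{\lambda,\mu}(q)\,e^\mu:=
\frac{\prod_{\alpha\in\Delta_1^+}(1+qe^{-\alpha})}
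{\prod_{\alpha\in\Delta_0^+}(1-qe^{-\alpha})}
\sum_{w\in W}\varepsilon(w)\,e^{w\circ\lambda}\,.
\]
Replacing $W$ by $W_{\stab}$ defines $K^{\stab}_{\lambda,\mu}(q)$.
\end{definition}

\begin{theorem}\label{thm-spo}
For $\lambda\in P^+(n,m)$, consider the $\fl$-modules
$V_{a,b}:=V^\fl(\lambda)\otimes\Lambda^a(\fu_1)\otimes S^b(\fu_0)$. For any
$\mu\in P(n,m)$, we have
\[
K^{\stab}_{\lambda,\mu}(q)=\sum_{a+2b=\deg(\lambda-\mu)}q^{a+b}\,
K_{V_{a,b},\mu}(q)\,.
\]
If $\mu$ is dominant, then $K^{\stab}_{\lambda,\mu}(q)\in\mathbb{Z}_{\ge0}[q]$.
\end{theorem}

\begin{proof}
In Definition \ref{def-spo}, the factors indexed by $\Delta_1^+$ give the
graded character of $\Lambda(\fu_1)$, and those indexed by
$\Delta_0^+\setminus\Delta_\fl^+$ give that of $S(\fu_0)$. By (\ref{weyl}), it
follows that
\[
\sum_\mu K^{\stab}_{\lambda,\mu}(q)\,e^\mu=\sum_{a,b\ge0}q^{a+b}\,\Char V_{a,b}
\prod_{\alpha\in\Delta_\fl^+}\frac{1-e^{-\alpha}}{1-qe^{-\alpha}}\,.
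\]
All weights in the term $(a,b)$ have degree $\deg\lambda-a-2b$. Take the
coefficient of $e^\mu$ and apply Theorem \ref{thm-pos}, noting that a weight
which is dominant for $\fg_0$ is dominant for $\fl$.
\end{proof}

\begin{example}
Take $\spo(2,5)$, $\lambda=(2;1,1)$ and $\mu=(0;2,1)$. Then $(a,b)$ is $(0,1)$
or $(2,0)$. Over $\mathfrak{so}(5)$, the module $V_{0,1}$ is the adjoint module
and contributes nothing. The module $V_{2,0}$ is its tensor square, in which
only the highest weights $(2,2)$ and $(2,1)$ dominate $(2,1)$. Each occurs once,
and they contribute $q$ and $1$. Hence $K^{\stab}_{\lambda,\mu}(q)=q^3+q^2$, in
agreement with \cite[Section 5.2]{LL}.
\end{example}

\subsection{Weights far from the wall}

Let $\omega:=(1,\ldots,1;0,\ldots,0)$.

\begin{corollary}
Let $\lambda,\mu\in P^+(n,m)$. For all large integers $k$, the module
$V(\lambda+k\omega)$ is finite dimensional and typical, and
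$K_{\lambda+k\omega,\mu+k\omega}(q)\in\mathbb{Z}_{\ge0}[q]$. If $M\ne2$, this
polynomial equals $K^{\stab}_{\lambda,\mu}(q)$.
\end{corollary}

\begin{proof}
By Kac's criterion \cite{Kac}, the module is finite dimensional as soon as
$\lambda^{(0)}_{\overline1}+k\ge m$. It is typical for large $k$ because
$\langle\omega,\alpha\rangle=\pm1$ for all odd roots $\alpha$. If $M=2$, then
$W=W_{\stab}$ and Theorem \ref{thm-spo} applies directly. Let $M\neq2$. The
contribution of $w\in W$ to $K_{\lambda+k\omega,\mu+k\omega}(q)$ is
$\varepsilon(w)$ times the coefficient of $e^{-\eta}$ in the fraction in
Definition \ref{def-spo}, where
\[
\eta=w\circ\lambda-\mu+k\,(w(\omega)-\omega)\,.
\]
If $w\in W_{\stab}$, then $w(\omega)=\omega$, and this is the contribution of
$w$ to $K^{\stab}_{\lambda,\mu}(q)$. Otherwise $\deg(w(\omega)-\omega)\le-2$,
so $\deg\eta<0$ for large $k$. The contribution is then zero, since positive
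roots have nonnegative degree. We conclude by Theorem \ref{thm-spo}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} A.~Berele and A.~Regev, Hook Young diagrams with applications to
combinatorics and to representations of Lie superalgebras, \emph{Adv. Math.}
64 (1987), 118--175.

\bibitem{Bro} A.~Broer, Line bundles on the cotangent bundle of the flag
variety, \emph{Invent. Math.} 113 (1993), 1--20.

\bibitem{Bry} R.~K. Brylinski, Limits of weight spaces, Lusztig's $q$-analogs,
and fiberings of adjoint orbits, \emph{J. Amer. Math. Soc.} 2 (1989), 517--533.

\bibitem{FGT} S.~Fishel, I.~Grojnowski, and C.~Teleman, The strong Macdonald
conjecture and Hodge theory on the loop Grassmannian, \emph{Ann. of Math.} 168
(2008), 175--220; arXiv:math/0411355.

\bibitem{Ful} W.~Fulton, \emph{Young Tableaux}, Cambridge University Press,
1997.

\bibitem{Gup} R.~K. Gupta, Characters and the $q$-analog of weight
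multiplicity, \emph{J. London Math. Soc.} 36 (1987), 68--76.

\bibitem{JLZ} A.~Joseph, G.~Letzter, and S.~Zelikson, On the Brylinski-Kostant
filtration, \emph{J. Amer. Math. Soc.} 13 (2000), 945--970.

\bibitem{Kac} V.~G. Kac, Representations of classical Lie superalgebras,
\emph{Lecture Notes in Math.} 676, Springer, 1978, 597--626.

\bibitem{Kato} S.~Kato, Spherical functions and a $q$-analogue of Kostant's
weight multiplicity formula, \emph{Invent. Math.} 66 (1982), 461--468.

\bibitem{LS} A.~Lascoux and M.-P. Sch\"utzenberger, Sur une conjecture de
H.~O. Foulkes, \emph{C. R. Acad. Sci. Paris S\'er. A} 286 (1978), 323--324.

\bibitem{LL} C.~Lecouvey and C.~Lenart, On $q$-analogs of weight multiplicities
for the Lie superalgebras $\gl(n,m)$ and $\spo(2n,M)$, arXiv:0711.3433.

\bibitem{Lus} G.~Lusztig, Singularities, character formulas, and a $q$-analog
of weight multiplicities, \emph{Ast\'erisque} 101--102 (1983), 208--229.

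\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials},
second edition, Oxford University Press, 1995.

\bibitem{Pan} D.~I. Panyushev, On Lusztig's $q$-analogues of all weight
multiplicities of a representation, arXiv:1406.1453.

\bibitem{Ser} A.~N. Sergeev, The tensor algebra of the identity representation
as a module over the Lie superalgebras $\gl(n,m)$ and $Q(n)$,
\emph{Math. USSR Sb.} 51 (1985), 419--427.

\bibitem{Slo} W.~Slofstra, A Brylinski filtration for affine Kac-Moody
algebras, \emph{Adv. Math.} 229 (2012), 968--983; arXiv:1012.2095.

\end{thebibliography}

\end{document}
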